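\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tF}{\widetilde{F}}

\title[The Seifert--van Kampen theorem for closure spaces]{\v Cech closure spaces:\\ A short proof of the Seifert--van Kampen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rieser's Seifert--van Kampen theorem for \v Cech closure spaces, for an arbitrary interior cover and any set of base points meeting the path components of the two-fold and three-fold intersections. A single formula, which involves no subdivision, reduces the theorem to the elementary case in which every point is a base point. The proof uses no covering dimension, no deformation of homotopies, and no comparison of choices made along different subdivisions. It applies in particular to topological spaces, where it gives the theorem of Brown and Razak Salleh. As an illustration, we recover the fundamental groups of the circle and of circular graphs at small scales, together with the nearest neighbor isomorphism, without the theory of covering spaces.
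\end{abstract}
\maketitle

\section{Introduction}

Closure spaces \cite{Cech} include topological spaces, graphs, and metric spaces viewed at a fixed scale, so their homotopy theory treats discrete and continuous objects together. The main general theorem of Rieser's paper on this theory \cite[Section 4.2]{Rieser} computes the fundamental groupoid $\Pi(X,X_0)$ of a closure space $X$, on a set $X_0$ of base points, from an interior cover. It assumes only that $X_0$ meets every path component of every intersection of two or three distinct members of the cover. For topological spaces the theorem is due to Brown and Razak Salleh \cite{BS}.

When $X_0=X$, the theorem follows from a familiar cancellation on a square grid, which goes back to Crowell \cite{Crowell}; see \cite[Chapter 2]{May}, and \cite{Monteiro} for limit spaces. The difficulty in general is that the vertices of the grid need not be base points. In \cite{BS} and \cite{Rieser}, Lebesgue covering dimension is used to ensure that at most three members of the cover are involved at each vertex, and the homotopy is then deformed so that the vertices land in $X_0$. For one base point, Hatcher \cite[Theorem 1.20]{Hatcher} replaces dimension theory by a staggered pattern of rectangles. Brown, Janelidze and Peschke \cite{BJP} avoid both devices. They give each path a \emph{weight}, consisting of a subdivision, a member of the cover for each piece, and a path to $X_0$ from each division point, and they show in a series of lemmas that the weight does not matter. Their central lemma interleaves two subdivisions by a construction with eight cases. There are also approaches through homotopy colimits \cite{DF}, and Grothendieck's argument by covering spaces \cite{Putman}, which requires universal covers.

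In this article we prove the full theorem by adapting an older and easier method, the retraction argument of Brown \cite{Brown}, versions of which appear in \cite[\S 70]{Munkres} and \cite[Chapter 2]{May}. Section 2 recalls the definitions. Section 3 contains the proof and the computation for circles and circular graphs. No result of \cite{Rieser}, and no form of the Seifert--van Kampen theorem, is assumed. The rest of this section explains the idea.

Suppose that a morphism $F(\gamma)$ in some groupoid has been assigned, compatibly, to each path $\gamma$ that lies in a member of the cover and has its ends in $X_0$. We would like to drop the condition on the ends. The retraction argument chooses a path $p_x$ from $X_0$ to each point $x$, and assigns $F(p_x\gamma p_y^{-1})$ to a path $\gamma$ from $x$ to $y$. For this to make sense, $p_x$ has to lie in \emph{every} member containing $x$, and the hypothesis does not provide such a path. For example, join two vertices $x_0,x_1$ by four edges, let $X_0=\{x_0\}$, and cover the graph by the complements of the four midpoints. Any three members have path-connected intersection, but no path from $x_0$ to $x_1$ lies in all four.

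We ask only that $p_x$ lie in \emph{one} member $U_x$. If $\gamma$ lies in $U$, we choose paths $q$ and $r$ from $X_0$ to its ends, inside $U\cap U_x$ and $U\cap U_y$, and replace the undefined expression $F(p_x\gamma p_y^{-1})$ by
\[
F(p_xq^{-1})\;F(q\gamma r^{-1})\;F(rp_y^{-1}).
\]
The choices of $q$ and $r$ cancel. To compare two members $U$ and $V$ containing $\gamma$, we take $q$ in $U\cap V\cap U_x$ and $r$ in $U\cap V\cap U_y$. This is the only use of three-fold intersections. After it, every point is a base point, and the ordinary grid argument applies with no further choices.

We add two observations on what is borrowed. First, the division into an extension step and a gluing step is that of the retraction argument, and the gluing step (Lemma \ref{lem:glue}) is classical. Second, the use of three-fold intersections on paths rather than on squares already occurs in \cite{BJP}, which is the closest earlier work, and our formula is an instance of the standard way of trivializing a cocycle by fixing one index. What we have not seen elsewhere is the resulting extension step under the three-fold hypothesis (Lemma \ref{lem:extend}). It separates that hypothesis from subdivision entirely, and it also proves the more general theorem of \cite{BJP} (Remark \ref{rem:BJP}).

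\section{The category $\mathbf{Cl}$}

\subsection{Closure spaces and continuous maps}

\begin{definition}
A \emph{closure space} is a set $X$ with an operator $c$ on its subsets such that $c(\emptyset)=\emptyset$, $A\subset c(A)$, and $c(A\cup B)=c(A)\cup c(B)$. A set $N$ is a \emph{neighborhood} of $x$ if $x\notin c(X-N)$. A map $f$ of closure spaces is \emph{continuous} if $f(c(A))\subset c(f(A))$ for all $A$. Equivalently, for every $x$, the preimage of each neighborhood of $f(x)$ is a neighborhood of $x$ \cite[16.A.4]{Cech}.
\end{definition}

Topological spaces carry their usual closure. A subset $S\subset X$ carries the closure $A\mapsto S\cap c(A)$, so a map into $S$ is continuous exactly when it is continuous into $X$. If a topological space is a finite union of closed sets $T_k$, and a map $f$ from it to $X$ is continuous on each $T_k$, then $f$ is continuous, because
\[
f(\overline{A})=\bigcup\nolimits_k f(\overline{A\cap T_k})\subset c(f(A)).
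\]

\subsection{Interior covers}

\begin{definition}
A family $\cU$ of subsets of $X$ is an \emph{interior cover} if every point of $X$ has a neighborhood in $\cU$.
\end{definition}

Let $I=[0,1]$ with its usual topology.

\begin{lemma}\label{lem:lebesgue}
Let $\cU$ be an interior cover of $X$ and let $H:I^k\to X$ be continuous. For all large $n$, each cell of the subdivision of $I^k$ into $n^k$ equal cubes is mapped into a member of $\cU$.
\end{lemma}

\begin{proof}
The interiors of the sets $H^{-1}(U)$, $U\in\cU$, form an open cover of $I^k$. Take $\sqrt{k}/n$ smaller than a Lebesgue number of this cover.
\end{proof}

\section{Homotopy theory on closure spaces}

\subsection{The fundamental groupoid}

A \emph{path} in $X$ is a continuous map $I\to X$, and a \emph{homotopy} of paths is a continuous map $I^2\to X$ that keeps the endpoints fixed. Paths and homotopies can be concatenated, by the pasting property above. We write $\gamma\delta$ for $\gamma$ followed by $\delta$, and $\gamma^{-1}$ for the reverse of $\gamma$. Morphisms in all groupoids are likewise composed from left to right.

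If $g:C\to X$ is continuous and $C\subset\R^k$ is convex, then $g$ carries any two paths in $C$ with the same endpoints to homotopic paths, by linear interpolation in $C$. The case $C=I$ gives the associativity, identity and inverse laws, so the homotopy classes of paths form a groupoid $\Pi(X)$. For $U,S\subset X$, let $\Pi(U,S)$ be the full subgroupoid of $\Pi(U)$ on the objects $U\cap S$. As usual, $\pi_1(X,x_0)=\Pi(X,\{x_0\})$.

\subsection{The Seifert--van Kampen theorem}

\begin{theorem}[Rieser \cite{Rieser}]\label{thm:main}
Let $\cU=\{U_\alpha\}_{\alpha\in A}$ be an interior cover of a closure space $X$. Suppose that $X_0\subset X$ meets every path component of every intersection of two or three distinct members of $\cU$. Then
\begin{equation}\label{eq:coeq}
\bigsqcup_{(\alpha,\beta)\in A^2}\Pi(U_\alpha\cap U_\beta,X_0)
\;\overset{a}{\underset{b}{\rightrightarrows}}\;
\bigsqcup_{\alpha\in A}\Pi(U_\alpha,X_0)
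\longrightarrow \Pi(X,X_0)
\end{equation}
is a coequalizer of groupoids. Here all maps are induced by inclusions, with $a$ and $b$ corresponding to the inclusions of $U_\alpha\cap U_\beta$ in $U_\alpha$ and in $U_\beta$.
\end{theorem}

We first restate the conclusion. Fix a groupoid $\Gamma$.

\begin{definition}
A path is \emph{small} if it lies in a member of $\cU$. For $S\subset X$, a \emph{local functor on $S$} assigns a morphism $F(\gamma)$ of $\Gamma$ to each small path $\gamma$ with ends in $S$, in such a way that, for every $U\in\cU$, the values on the paths in $U$ define a functor $\Pi(U,S)\to\Gamma$. A \emph{tail} at $x\in X$ is a path from a point of $X_0$ to $x$.
\end{definition}

A functor from the middle term of \eqref{eq:coeq} to $\Gamma$ coequalizes $a$ and $b$ exactly when its value on a path is the same in all members containing that path. Such functors are therefore the local functors on $X_0$. The theorem says that each of them is induced by a unique functor $\Pi(X,X_0)\to\Gamma$. We need two lemmas.

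\begin{lemma}[Extension]\label{lem:extend}
Suppose that
\begin{equation}\label{eq:T}
\text{for all $U,V,W\in\cU$, each $x\in U\cap V\cap W$ has a tail in $U\cap V\cap W$,}
\end{equation}
where $U,V,W$ need not be distinct. Then every local functor $F$ on $X_0$ extends to a local functor $\tF$ on $X$.
\end{lemma}

\begin{proof}
For each $x\in X$, fix a member $U_x\ni x$ and a tail $p_x$ at $x$ in $U_x$, constant if $x\in X_0$. Given a path $\gamma$ from $x$ to $y$ in a member $U$, choose tails $q$ at $x$ in $U\cap U_x$ and $r$ at $y$ in $U\cap U_y$, and put
\begin{equation}\label{eq:formula}
\tF(\gamma)=F(p_xq^{-1})\;F(q\gamma r^{-1})\;F(rp_y^{-1}).
\end{equation}
The three paths on the right have ends in $X_0$, and they lie in $U_x$, $U$ and $U_y$ respectively.

(i) \emph{The tails $q,r$ do not matter.} If $q'$ replaces $q$, then $u=q'q^{-1}$ lies in both $U_x$ and $U$. The first factor is multiplied on the right by $F(u)^{-1}$, and the second on the left by $F(u)$. The same argument applies to $r$.

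(ii) \emph{The member $U$ does not matter.} If $\gamma$ also lies in $V$, take $q$ in $U\cap V\cap U_x$ and $r$ in $U\cap V\cap U_y$. These tails serve for both $U$ and $V$.

(iii) \emph{$\tF$ is a functor on $\Pi(U)$.} The right side of \eqref{eq:formula} depends only on the class of $\gamma$ in $\Pi(U)$. If $\delta$ is a path in $U$ starting at $y$, use the same tail $r$ at $y$ for $\gamma$ and for $\delta$. In $\tF(\gamma)\tF(\delta)$ the adjacent factors $F(rp_y^{-1})$ and $F(p_yr^{-1})$ cancel, and the two middle factors then combine to give $\tF(\gamma\delta)$. Identities are preserved because they are the only idempotents of a groupoid.

(iv) \emph{$\tF$ extends $F$.} If $x,y\in X_0$, take $q$ and $r$ constant.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Every local functor $\tF$ on $X$ is induced by a functor $G:\Pi(X)\to\Gamma$.
\end{lemma}

\begin{proof}
Cut a path $\gamma$ into $n$ pieces $\gamma_1,\dots,\gamma_n$ of equal parameter length. If all of them are small, as they are for large $n$ by Lemma \ref{lem:lebesgue}, put
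\[
G_n(\gamma)=\tF(\gamma_1)\cdots\tF(\gamma_n).
\]
Cutting a small piece further does not change the product. Hence $G_n=G_{nm}=G_m$ whenever $G_n$ and $G_m$ are defined, and we call the common value $G(\gamma)$. Taking $n=1$ shows that $G=\tF$ on small paths. Also $G(\gamma\delta)=G(\gamma)G(\delta)$, since $G_{2n}(\gamma\delta)=G_n(\gamma)G_n(\delta)$.

Now let $H$ be a homotopy of paths, and take an $n\times n$ grid as in Lemma \ref{lem:lebesgue}. Let $h_{ij}$ and $v_{ij}$ be the values of $\tF$ on the images under $H$ of the rightward and upward grid edges ending at $(i/n,j/n)$. Each cell is convex and is mapped into one member, so
\[
h_{i,j-1}=v_{i-1,j}\,h_{ij}\,v_{ij}^{-1}.
\]
Multiply over $i=1,\dots,n$. The inner $v$'s cancel, and $v_{0j}$ and $v_{nj}$ are identities because the endpoints are fixed. So $G$ has the same value on consecutive rows, and hence on $H(\cdot,0)$ and $H(\cdot,1)$.
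\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All the paths and homotopies that enter \eqref{eq:coeq} lie in path components of $X$ meeting $X_0$. We may discard the other components, from $X$ and from each member of $\cU$, and so assume that every point has a tail. Then \eqref{eq:T} holds. Indeed, it is the hypothesis of the theorem unless $U=V=W$. In that case, cut a tail at $x$ into small pieces, and go back from $x$ for as long as the pieces lie in $U$. We stop at a point of $U$ which lies either in $X_0$ or in a second member. Either way that point has a tail in $U$, and the pieces just traversed extend it to $x$.

Let $F$ be a local functor on $X_0$. Lemmas \ref{lem:extend} and \ref{lem:glue} give $\tF$ and $G$, and the restriction of $G$ to $\Pi(X,X_0)$ induces $F$.

Suppose that $G':\Pi(X,X_0)\to\Gamma$ also induces $F$. By \eqref{eq:formula}, we have $\tF(\delta)=G'[p_x\delta p_y^{-1}]$ for every small path $\delta$ from $x$ to $y$. For a path $\gamma$ with ends in $X_0$, the product $G[\gamma]=\tF(\gamma_1)\cdots\tF(\gamma_n)$ therefore telescopes to $G'[p_{\gamma(0)}\gamma p_{\gamma(1)}^{-1}]=G'[\gamma]$. This proves uniqueness.
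\end{proof}

\begin{corollary}[Seifert--van Kampen theorem for groups]
Let $\{U_1,U_2\}$ be an interior cover of a closure space $X$, with $U_1$, $U_2$ and $U_1\cap U_2$ path-connected, and let $x_0\in U_1\cap U_2$. Then $\pi_1(X,x_0)$ is the pushout of the homomorphisms
\[
\pi_1(U_1,x_0)\longleftarrow\pi_1(U_1\cap U_2,x_0)\longrightarrow\pi_1(U_2,x_0).
\]
\end{corollary}

\begin{proof}
A local functor on $\{x_0\}$ with values in a group is a pair of homomorphisms on $\pi_1(U_1,x_0)$ and $\pi_1(U_2,x_0)$ that agree on $\pi_1(U_1\cap U_2,x_0)$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:BJP}
The theorem of \cite{BJP} replaces the cover by a continuous map $\rho:Y\to X$ with local sections. It assumes that every path component of $Y\times_XY\times_XY$ has a point over $X_0$, and concludes that $\Pi(X,X_0)$ is the coequalizer of the two projections from $\Pi(Y\times_XY)$ to $\Pi(Y)$, both restricted to the points over $X_0$. Our proof covers this case as well.

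Let $F$ coequalize the projections, and let tails now start at points over $X_0$. For each $x$, fix $e_x\in\rho^{-1}(x)$ and a tail $p_x$ at $e_x$, constant if $x\in X_0$. For a path $\gamma$ in $Y$ with ends over $x$ and $y$, choose tails $(q_1,q_2)$ at $(e_x,\gamma(0))$ and $(r_1,r_2)$ at $(e_y,\gamma(1))$ in $Y\times_XY$, and put
\[
\tF(\gamma)=F(p_xq_1^{-1})\,F(q_2\gamma r_2^{-1})\,F(r_1p_y^{-1}).
\]
Steps (i), (iii) and (iv) show that $\tF$ is a functor on $\Pi(Y)$ extending $F$. If $\rho\gamma=\rho\gamma'$, then tails at $(e_x,\gamma(0),\gamma'(0))$ and $(e_y,\gamma(1),\gamma'(1))$ in the triple product show, as in (ii), that $\tF(\gamma)=\tF(\gamma')$. Thus $\tF$ descends to a local functor for the cover of $X$ by the sets over which $\rho$ has a section. Lemma \ref{lem:glue} gives $G$, and cutting $\gamma$ into pieces with small projections gives $G[\rho\gamma]=\tF(\gamma)$. Uniqueness follows by the same telescoping as above.
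\end{rem}

\subsection{The fundamental groups of circles and circular graphs}

The groups in this subsection are computed in \cite[Section 4.3]{Rieser} by developing covering spaces and homotopy lifting in $\mathbf{Cl}$. Circular graphs can also be treated through their Vietoris--Rips complexes \cite{MS}. We show that the classical winding number argument, run with Lemma \ref{lem:glue}, is enough.

On a metric space $Y$, let $c_r(A)=\{y: d(y,A)\le r\}$. The neighborhoods of $y$ are the sets containing an open ball about $y$ of radius greater than $r$. So a map $g$ from a topological space to $(Y,c_r)$ is continuous exactly when
\begin{equation}\label{eq:osc}
\limsup_{u\to t}d(g(u),g(t))\le r\quad\text{for every }t.
\end{equation}
We consider two cases together:
\begin{enumerate}
\item[(a)] $L=\R$ and $0\le r<\frac13$;
\item[(b)] $L=\frac1n\Z$ and $r=\frac mn$, where $m,n$ are integers with $1\le m<\frac n3$.
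\end{enumerate}
Give $Y=L/\Z$ the arc-length metric and the closure $c_r$, and let $\rho:L\to Y$ be the projection. Then $Y$ is the circle $(S^1,c_r)$ in case (a), and the circular graph $(\Z_n,c_m)$ of \cite{Rieser} in case (b). Let $\nu:\R\to L$ be the identity in case (a), and the rounding map $x\mapsto\lfloor nx+\frac12\rfloor/n$ in case (b). It satisfies \eqref{eq:osc} and commutes with integer translations, so it induces a continuous map $f$ from the topological circle to $Y$. In case (b), $f$ is the nearest neighbor map.

\begin{theorem}[Rieser \cite{Rieser}]
In both cases $\pi_1(Y,0)\cong\Z$, and $f$ induces an isomorphism of fundamental groups.
\end{theorem}

\begin{proof}
For $z\in L$, let $J_z=(z-\frac13,z+\frac13)$ in case (a), and $J_z=L\cap[z-r,z+r]$ in case (b). The sets $U_z=\rho(J_z)$ form an interior cover of $Y$. Distances in $J_z$ are less than $\frac23$, so $\rho$ preserves $\min(d,\frac13)$ on $J_z$. By \eqref{eq:osc}, every path $\gamma$ in $U_z$ therefore has a unique lift to a path $\tilde\gamma$ in $(J_z,c_r)$.

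Any two paths in $J_z$ with the same endpoints are homotopic in $J_z$. In case (a), their linear interpolation satisfies \eqref{eq:osc}. In case (b), keep the prescribed values on the boundary of the square and send its interior to $z$. This satisfies \eqref{eq:osc} because $z$ is within $r$ of every point of $J_z$.

Assign the number $\tilde\gamma(1)-\tilde\gamma(0)$ to a small path $\gamma$. This does not depend on $z$: two lifts differ by an integer-valued function satisfying \eqref{eq:osc} with $2r<1$ in place of $r$, and such a function on $I$ is constant. We obtain a local functor on $Y$ with values in the additive group $L$, and Lemma \ref{lem:glue} extends it to a functor $w:\Pi(Y)\to L$.

For $x,y\in L$, let $\sigma_{x,y}(t)=\rho\nu((1-t)x+ty)$. Convexity of $\R$ gives $[\sigma_{x,y}][\sigma_{y,z}]=[\sigma_{x,z}]$. We claim that
\[
w[\sigma_{x,y}]=y-x,\qquad\text{and}\qquad [\gamma]=[\sigma_{x,\,x+w[\gamma]}]\quad\text{whenever }\rho(x)=\gamma(0).
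\]
The first identity holds by definition when $x$ and $y$ lie in a common $J_z$. The second holds for a path in $U_z$: translate $z$ by an integer so that $x\in J_z$, and use the homotopies of the second paragraph. Both identities then follow in general by cutting into small pieces.

For a loop $\gamma$ at $0$, the second identity shows that $w[\gamma]\in\Z$. Hence $w:\pi_1(Y,0)\to\Z$ is an isomorphism with inverse $k\mapsto[\sigma_{0,k}]$. The topological circle is case (a) with $r=0$, and $f$ carries its loop $\sigma_{0,1}$ to the loop $\sigma_{0,1}$ of $Y$. So $f_*$ takes a generator to a generator.
\end{proof}

\end{document}
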